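\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\Sb}{\overline\Sigma}
\newcommand{\bS}{\partial\Sigma}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\wind}{wind}

\begin{document}

\title[The sharp number of zeros in the Riemann--Hilbert problem]
{The sharp number of zeros in the nonlinear Riemann--Hilbert problem on bordered Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a bordered Riemann surface of genus $g$ with $m$ boundary components, and let $\{\gamma_z\}_{z\in\bS}$ be a family of Jordan curves surrounding $0$. For $C^4$ families, \v Cerne found a holomorphic function with boundary values on the curves and at most $2g+m-1$ zeros. We show that the optimal bound is $2g+m-2$ if $g\ge1$ and $m-1$ if $g=0$. It holds for all continuous families, and on every surface it is attained by a family of round circles. If the curves have a common nontrivial rotational symmetry about $0$, the bound drops to $g+m-1$, which is optimal for every $(g,m)$. The latter result contains Gabard's bound for the degree of proper maps to the disc.
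\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\Sb=\Sigma\cup\bS$ is a compact connected bordered Riemann surface of genus $g$ with boundary components $\Gamma_1,\dots,\Gamma_m$, $m\ge 1$. Its first Betti number is
\[p=2g+m-1.\]
We write $Z(f)$ for the number of zeros of $f$ in $\Sigma$, counted with multiplicity, and $\D$ for the unit disc.

Let $\{\gamma_z\}_{z\in\bS}$ be Jordan curves in $\C$ with interiors $\Omega_z$, and put
\[\Lambda=\{(z,w):z\in\bS,\ w\in\gamma_z\}.\]
We call the family \emph{continuous} if the sets $\{(z,w):w\in\Omega_z\}$ and $\{(z,w):w\notin\overline{\Omega}_z\}$ are open in $\bS\times\widehat\C$. Then $\Lambda$ is compact. Continuity holds, for example, if the curves have parametrizations that locally depend continuously on $z$. The family is \emph{of class $C^k$}, $k\ge1$, if $\Lambda$ is the zero set of a real function $\rho\in C^k(\bS\times\C)$ with $\partial_w\rho\ne0$ on $\Lambda$. Such families are continuous. A family is \emph{admissible} if it is continuous and $0\in\Omega_z$ for all $z$.

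A \emph{solution} of the Riemann--Hilbert problem is a holomorphic function $f$ on $\Sigma$ whose cluster set at each $z\in\bS$ is contained in $\gamma_z$. For $f$ continuous on $\Sb$ this means $f(z)\in\gamma_z$. Cluster sets are needed for merely continuous families: on the disc, the circles $|w|=e^{h(z)}$ admit no solution continuous on $\overline\D$ if $h$ is continuous with unbounded conjugate function.

\subsection*{Previous results}
For smooth families the problem was solved on the disc by \v Snirel'man \cite{Sn} and Forstneri\v c \cite{Fo88}. It was solved on planar domains, without a bound on $Z(f)$, by Begehr and Efendiev \cite{BE}. Nonsmooth fibres over the disc were studied by S\l odkowski \cite{Sl} in connection with polynomial hulls. For general $\Sigma$, \v Cerne \cite{Ce} proved:
\begin{quote}
\emph{Every admissible family of class $C^{k+1}$, $k\ge3$, has a solution $f\in C^{k,\alpha}(\Sb)$ with $Z(f)\le 2g+m-1$.}
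\end{quote}
See \cite{CF,Fo22} for a sequel and applications. To my knowledge this is still the best bound for general families.

A better bound is known for one special family. Let $F_a$ be holomorphic near $\Sb$ with a single, simple zero $a\in\Sigma$. The solutions for
\begin{equation}\label{ahl}
\gamma_z=\{w:|F_a(z)w|=1\}
\end{equation}
correspond to the proper holomorphic maps $F_af:\Sigma\to\D$ vanishing at $a$, and the degree of $F_af$ is $Z(f)+1$. Here \v Cerne's bound corresponds to Ahlfors' degree bound $2g+m$ \cite{Ah}. Gabard \cite{Ga} lowered that to $g+m$, and Coppens \cite{Co} showed that $g+m$ is optimal for each topological type. These results place the optimal general bound for $Z(f)$ between $g+m-1$ and $2g+m-1$.

\subsection*{New results}
Put
\[
N=N(g,m)=\begin{cases}2g+m-2,&g\ge1,\\ m-1,&g=0.\end{cases}
\]

\begin{mainthm}\label{A}
Let $\Sigma$ be any bordered Riemann surface of type $(g,m)$.
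\begin{enumerate}
\item[(a)] Every admissible family has a solution $f$ with $Z(f)\le N$. If the family is of class $C^{k+1}$, $k\ge1$, then $f\in C^{k,\alpha}(\Sb)$ for all $0<\alpha<1$.
\item[(b)] There is a real analytic admissible family of round circles on $\bS$ for which every solution has $Z(f)\ge N$.
\end{enumerate}
\end{mainthm}

Thus \v Cerne's bound can be lowered on every surface of positive genus, and the new bound cannot be lowered on any surface. In particular, Gabard's value $g+m-1$ fails for general families on every surface of genus at least $2$. Any rotational symmetry, such as $\gamma_z=-\gamma_z$, restores it.

\begin{mainthm}\label{B}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose an admissible family satisfies $\lambda\gamma_z=\gamma_z$ for all $z$, where $\lambda\neq1$ is a constant with $|\lambda|=1$. Then it has a solution with $Z(f)\le g+m-1$, with the same regularity as in Theorem \ref{A}.
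\item[(b)] For every $(g,m)$ there are a surface of that type and a real analytic family of circles centred at $0$ for which every solution has $Z(f)\ge g+m-1$. If $g=0$ or $m\le2$, every surface carries such a family.
\end{enumerate}
\end{mainthm}

\begin{maincor}\label{Cor}
Let $\{\gamma_z\}$ be a continuous family. Let $F$ be continuous on $\Sb$ and holomorphic in $\Sigma$, with $F(z)\in\Omega_z$ on $\bS$. For every effective divisor $D$ of degree $n$ on $\Sigma$ there is a solution $f$ with $(f-F)\ge D$ and $Z(f-F)\le n+N$.

In particular, if $g\ge1$, $n\ge1$ and $|F|<1$ on $\Sb$, then $F$ is interpolated on $D$ by a proper holomorphic map $\Sigma\to\D$ of degree at most $n+2g+m-2$.
\end{maincor}

\begin{proof}
Take $Q$ holomorphic near $\Sb$ with divisor $D$. Apply Theorem \ref{A}(a) to the curves $(\gamma_z-F(z))/Q(z)$ to get $f_0$, and put $f=F+Qf_0$. If every $\gamma_z$ is the unit circle, Rouch\'e's theorem gives $Z(f)=Z(f-F)\ge1$. So $f$ is proper of degree $Z(f-F)$.
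\end{proof}

\subsection*{Method}
The proofs do not use \v Cerne's theorem. We straighten the curves to the unit circle, which turns the problem into a quasilinear Beltrami equation. Solving such equations by $L^q$ estimates with $q$ near $2$ and Schauder's theorem is a classical technique of Bojarski and Vekua; see \cite{AIM,Ve}. We work with $q<2$, because the resulting operator then stays continuous when zeros escape through the boundary. The zeros can therefore be parametrized by a compact symmetric product of $\Sb/\bS$.

There remain $p$ period conditions, which we solve topologically. Using the homology of an Abel--Jacobi map to economize on zeros is an idea of Gabard \cite{Ga}. The nonlinear problem also depends on a phase, which lives in a circle bundle over the space of divisors. We handle this bundle in two ways, and these give the two theorems.

\section{Reduction to smooth families, and regularity}

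Call a family \emph{straightened} if there is a smooth function $P:\Sb\times\C\to\C$, with compact support in $\Sb\times\C^*$, such that
\[\Psi_z(\xi)=\xi e^{P(z,\xi)}\]
is an orientation preserving diffeomorphism of $\C$ for every $z\in\Sb$, and $\gamma_z=\Psi_z(\partial\D)$ for $z\in\bS$.

\begin{lemma}\label{smooth}
For every admissible family $\Lambda$ there are straightened families $\Lambda_n$ such that each neighbourhood of $\Lambda$ contains $\Lambda_n$ for large $n$. If $\lambda$ is a root of unity and $\lambda\gamma_z=\gamma_z$ for all $z$, we can arrange that $P_n(z,\lambda\xi)=P_n(z,\xi)$.
\end{lemma}

\begin{proof}
Let $\varphi_z:\D\to\Omega_z$ be the Riemann map with $\varphi_z(0)=0$ and $\varphi_z'(0)>0$. If $z_j\to z$, every compact subset of $\Omega_z$ eventually lies in $\Omega_{z_j}$, and every exterior point of $\gamma_z$ eventually lies outside $\Omega_{z_j}$. By Carath\'eodory's kernel theorem, $\varphi_z$ depends continuously on $z$, uniformly on compact subsets of $\D$.

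Let $r_n\uparrow1$. Suppose $z_n\to z$, $|\xi_n|=r_n$ and $\varphi_{z_n}(\xi_n)\to w$ along a subsequence. Then $w\in\overline\Omega_z$ by continuity of the family. Also $w\notin\Omega_z$, by Hurwitz's theorem and the injectivity of $\varphi_{z_n}$. So the families $\varphi_z(r_n\partial\D)$ accumulate only on $\Lambda$.

Fix $n$ and convolve $\varphi_z(r_n\xi)$ in the variable $z$, on each boundary circle, with a smooth nonnegative kernel of integral one. If the kernel is narrow enough, the result $\phi_z(\xi)$ is smooth in $(z,\xi)$, is holomorphic and injective in $\xi$ near $\overline\D$, and is within $1/n$ of $\varphi_z(r_n\xi)$ on $\overline\D$. Moreover $\phi_z(0)=0$ and $\phi'_z(0)>0$. Let $\Lambda_n$ be the family $\phi_z(\partial\D)$. It remains to straighten it.

The maps
\[c_{z,t}(\xi)=\frac{\phi_z(t\xi)}{t\,\phi_z'(0)^{1-t}}\quad(0<t\le1),\qquad c_{z,0}(\xi)=\xi,\]
form a smooth family of embeddings $\partial\D\to\C^*$. Extend the velocity $\partial_tc$ from the compact submanifold $\{(z,t,c_{z,t}(\xi))\}$ to a smooth function $X(z,t,w)$ with compact support in $\bS\times[0,1]\times\C^*$. The flow defined by $\partial_t\Psi_{z,t}=X(z,t,\Psi_{z,t})$ and $\Psi_{z,0}=\mathrm{id}$ extends $c_{z,t}$. It has the form $\Psi_{z,t}(\xi)=\xi\exp\widetilde P(z,t,\xi)$, where
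\[\widetilde P(z,t,\xi)=\int_0^t\frac{X(z,s,\Psi_{z,s}(\xi))}{\Psi_{z,s}(\xi)}\,ds.\]
Let $\mathrm{pr}$ be the projection of a collar onto $\bS$. Let $\tau:\Sb\to[0,1]$ be a smooth function supported in the collar and equal to $1$ on $\bS$. Then $P_n(z,\xi)=\widetilde P(\mathrm{pr}(z),\tau(z),\xi)$, extended by zero, straightens $\Lambda_n$.

In the symmetric case $\varphi_z$ commutes with multiplication by $\lambda$, by uniqueness of the Riemann map. Hence so do $\phi_z$ and $c_{z,t}$. It then suffices to replace $X$ by the average of the functions $\lambda^{-j}X(z,t,\lambda^jw)$.
\end{proof}

Let $\Sigma^*=\Sb/\bS$, and denote the collapsed boundary by $\infty$. Let $G(z,a)>0$ be the Green function of $\Sigma$, with singularity $-\log|z-a|$, and put $G(\cdot,\infty)=0$. The symmetric product $\Sym^d\Sigma^*$ is compact and metrizable. For $D=a_1+\dots+a_d\in\Sym^d\Sigma^*$, put $G_D=\sum_j G(\cdot,a_j)$, and let $D^\circ$ be the divisor on $\Sigma$ formed by the points $a_j\ne\infty$. For fixed $z\in\Sigma$, the value $G_D(z)\in[0,\infty]$ is continuous in $D$.

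\begin{lemma}\label{limit}
In the situation of Lemma \ref{smooth}, suppose each $\Lambda_n$ has a solution $f_n$, continuous on $\Sb$, with $Z(f_n)\le d$. Then $\Lambda$ has a solution with $Z(f)\le d$.
\end{lemma}

\begin{proof}
Choose $R$ with $R^{-1}<|w|<R$ on $\Lambda$, and hence on $\Lambda_n$ for large $n$. Write $(f_n)=D_n^\circ$ with $D_n\in\Sym^d\Sigma^*$. The maximum principle for the harmonic function $\log|f_n|+G_{D_n}$ gives
\begin{equation}\label{two}
R^{-1}e^{-G_{D_n}}\le|f_n|\le Re^{-G_{D_n}}.
\end{equation}
Along a subsequence, $D_n\to D$ and $f_n\to f$ locally uniformly, and \eqref{two} holds for $f$ and $D$. Thus $(f)=D^\circ$, and all boundary cluster values of $f$ lie in $\C^*$.

Fix $z_0\in\bS$ and $w_0\in\C^*\setminus\gamma_{z_0}$. Put $\sigma=-1$ if $w_0\in\Omega_{z_0}$, and $\sigma=1$ otherwise. Then $w_0^\sigma$ is exterior to the Jordan curve $\{w^\sigma:w\in\gamma_{z_0}\}$. By Runge's theorem there is a polynomial $Q$, say of degree $k$, with $|Q(w_0^\sigma)|>1$ and $|Q(w^\sigma)|<1$ on $\gamma_{z_0}$. Since $\Lambda$ is compact, there is an arc $I\subset\bS$ with $z_0$ in its interior such that $|Q(f_n^\sigma)|<1$ on $I$ for all large $n$.

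By \eqref{two}, the functions
\[s_n=\log|Q(f_n^\sigma)|-kG_{D_n}\]
are bounded above by a constant $C>0$ independent of $n$. They are subharmonic off $D_n^\circ$, so they extend subharmonically to $\Sigma$. Their boundary values on $I$ are negative. Hence $s_n\le Ch$, where $h$ is the harmonic measure of $\bS\setminus I$. In the limit,
\[\log|Q(f^\sigma)|\le kG_D+Ch\quad\text{off }D^\circ.\]
The right side tends to $0$ at $z_0$. So $w_0$ is not a cluster value of $f$ at $z_0$.
\end{proof}

The next lemma is known; see \cite{Ch,CCS}. We use the following theorem of Chirka \cite{Ch}. Suppose a holomorphic map from a half-disc to $\C^2$ is continuous up to the open diameter and sends it into a totally real $C^{k+1}$ submanifold, $k\ge1$. Then it is $C^{k,\alpha}$ up to the open diameter, for all $\alpha<1$.

\begin{lemma}\label{reg}
For a family of class $C^{k+1}$, $k\ge1$, every solution belongs to $C^{k,\alpha}(\Sb)$ for all $\alpha<1$.
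\end{lemma}

\begin{proof}
The manifold $\Lambda$ is totally real, so it suffices to show that $f$ extends continuously to $\Sb$. Take a boundary coordinate $z=x+iy$ in which $\Sigma$ is $\{y>0\}$. The $C^2$ function $y^2+\rho(x,w)^2$ is strictly plurisubharmonic near $\Lambda$. Hence, on a small half-disc, $s=y^2+\rho(x,f(z))^2$ is bounded, satisfies $\Delta s\ge c|f'|^2$ with $c>0$, and tends to $0$ on the diameter. By the maximum principle, $0\le s\le Cy$ on a smaller half-disc.

Testing $\Delta s$ against a cutoff function on the disc of radius $y/2$ about $z$ gives $\int_{|\zeta-z|<y/4}|f'|^2\le C'y$. So $|f'(z)|\le C''y^{-1/2}$, and $f$ is H\"older continuous up to the boundary by the Hardy--Littlewood lemma.
\end{proof}

\section{Divisors and their characters}

For $a\in\Sigma$, let $\omega_a=-2\partial G(\cdot,a)$. This is a meromorphic $1$-form on $\Sb$ whose only pole is a simple pole at $a$, with residue $1$. Its periods are imaginary, since $\re\omega_a=-dG(\cdot,a)$. Put $\omega_\infty=0$ and $\omega_D=\sum_j\omega_{a_j}$. All norms below refer to a fixed smooth conformal metric on the Schottky double of $\Sigma$, invariant under the reflection $a\mapsto a'$.

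\begin{lemma}\label{Lq}
For $1<q<2$, the map $D\mapsto\omega_D$ is continuous from $\Sym^d\Sigma^*$ to $L^q(\Sigma)$. In particular it is bounded.
\end{lemma}

\begin{proof}
Let $\mathcal G(z,a)$ be the mean-zero Green kernel of the double, with singularity $-\log|z-a|$. It is smooth off the diagonal and satisfies the standard bound $|d_z\mathcal G(z,a)|\le C/\mathrm{dist}(z,a)$. Since $q<2$, the functions $|d_z\mathcal G(\cdot,a)|^q$ are uniformly integrable. So $a\mapsto d_z\mathcal G(\cdot,a)$ is continuous into $L^q$. Now use $G(z,a)=\mathcal G(z,a)-\mathcal G(z,a')$, and the fact that $a=a'$ on $\bS$.
\end{proof}

Let $V=H^1(\Sigma;\R)\cong\R^p$ and
\[\T=V/H^1(\Sigma;\Z)=\mathrm{Hom}(H_1(\Sigma;\Z),\R/\Z).\]
Write $[t]\in\T$ for the class of $t\in V$. The \emph{character} $\chi(D)\in\T$ is defined by
\[\chi(D)(c)=\frac1{2\pi i}\int_c\omega_D\mod\Z,\]
for cycles $c$ in $\Sigma$ avoiding $D^\circ$. It is well defined because the residues are integers. It is additive and continuous in $D$, and $\chi(\infty)=0$.

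\begin{lemma}\label{duality}
The map $\chi:\Sigma^*\to\T$ induces an isomorphism on $H_1(\,\cdot\,;\Z)$.
\end{lemma}

\begin{proof}
We have $H_1(\Sigma^*)=H_1(\Sb,\bS)$ and $H_1(\T)=\mathrm{Hom}(H_1(\Sigma),\Z)$. Let $c$ be a smooth simple closed curve in $\Sigma$; such curves generate $H_1(\Sigma)$. The real function $a\mapsto\frac1{2\pi i}\int_c\omega_a$ is continuous on $\Sigma^*\setminus c$. By the residue theorem it jumps by $1$ when $a$ crosses $c$ from right to left.

Let $\ell$ be a closed curve, or an arc with ends on $\bS$, transverse to $c$. It follows that the degree of $\chi(\cdot)(c)$ along $\ell$ is the intersection number $\ell\cdot c$, up to a universal sign. By Lefschetz duality, the intersection pairing of $H_1(\Sb,\bS)$ with $H_1(\Sigma)$ is unimodular.
\end{proof}

Collapsing each $\Gamma_j$ to its own point gives a closed oriented surface $S$ of genus $g$, with a quotient map $\pi:S\to\Sigma^*$. Give $S$ any complex structure; it need not be related to that of $\Sigma$. Let $J$ be its Jacobian and $\iota:S\to J$ an Abel--Jacobi map. We use three classical facts \cite[Chapter 2]{GH}.
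\begin{enumerate}
\item[(J1)] The map $\iota$ induces an isomorphism on $H_1$.
\item[(J2)] The induced map $\Sym^gS\to J$ has degree one (Jacobi inversion).
\item[(J3)] For $g\ge1$, the induced map $\Sym^{2g-1}S\to J$ is a locally trivial fibre bundle.
\end{enumerate}
To see (J3), recall that the cokernel of the differential at a divisor is dual to the space of holomorphic $1$-forms vanishing on that divisor. This space is zero in degree $2g-1$. So the map is a proper submersion, and Ehresmann's theorem applies.

For $1\le j<m$, choose an arc in $\Sb$ from $\Gamma_m$ to $\Gamma_j$, and regard it as a loop $\ell_j:\R/\Z\to\Sigma^*$. For $n\ge0$ put
\[Y_n=\Sym^nS\times(\R/\Z)^{m-1}.\]
To $y=(x_1+\dots+x_n,s)\in Y_n$ we associate
\[D(y)=\sum_{i=1}^n\pi(x_i)+\sum_{j=1}^{m-1}\ell_j(s_j)\in\Sym^{n+m-1}\Sigma^*.\]

\begin{lemma}\label{model}
There are continuous maps $A_n:Y_n\to\T$ and $e:Y_n\to V$ with
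\begin{equation}\label{chi}
\chi(D(y))=A_n(y)+[e(y)],
\end{equation}
such that $A_n$ has degree $\pm1$ for $n=g$, and is a fibre bundle for $n=\max(2g-1,0)$.
\end{lemma}

\begin{proof}
The space $\Sigma^*$ is $S$ with $m$ points identified. So $H_1(\Sigma^*)=H_1(S)\oplus\Z^{m-1}$, where the loops $\ell_j$ form a basis of the second summand. By (J1) and Lemma \ref{duality}, $\chi_*$ gives an isomorphism $H_1(J)\oplus\Z^{m-1}\to H_1(\T)$. It is induced by an isomorphism of real Lie groups $L:J\times(\R/\Z)^{m-1}\to\T$.

Let $\varepsilon_j$ be the standard basis vectors of $\Z^{m-1}$. The maps
\[x\mapsto\chi(\pi(x))-L(\iota(x),0),\qquad s\mapsto\chi(\ell_j(s))-L(0,s\varepsilon_j)\]
induce zero on $H_1$. Since $\pi_1(\T)$ is abelian, they lift to continuous maps $e_0:S\to V$ and $e_j:\R/\Z\to V$. Set
\[A_n(y)=L\Big(\sum_i\iota(x_i),s\Big),\qquad e(y)=\sum_ie_0(x_i)+\sum_je_j(s_j).\]
Then \eqref{chi} holds. The remaining claims follow from (J2) and (J3). For $g=n=0$ we simply have $A_0=L$.
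\end{proof}

We now add the phase. Cut $\Sb$ along $p$ disjoint smooth arcs, transverse to the boundary, to obtain a closed disc with corners. Its interior $\Sigma_0\subset\Sigma$ is simply connected and has full measure. Define
\[E_d=\{(D,B)\in\Sym^d\Sigma^*\times\mathcal O(\Sigma_0):\ |B|=e^{-G_D}\},\]
where $\mathcal O(\Sigma_0)$ has the topology of locally uniform convergence.

For a given $D$, the function $B$ exists and is unique up to a unimodular constant, and $dB/B=\omega_D$. It continues to a multivalued holomorphic function on $\Sb$ with divisor $D^\circ$ and modulus $1$ on $\bS$. Continuation along a loop $c$ multiplies it by $e^{2\pi i\chi(D)(c)}$.

The projection $E_d\to\Sym^d\Sigma^*$ is a principal circle bundle. Indeed, fix $D_0$ and a point $z_0\in\Sigma_0$ outside $D_0^\circ$. The normalization $B(z_0)>0$ defines a section near $D_0$. This section is continuous by Montel's theorem and the uniqueness of $B$.

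\section{Reduction to a fixed point problem}

For $1<s<\infty$, let $\mathcal A^s$ be the real Banach space of $1$-forms $\alpha=dU+i\vartheta$, where $U\in W_0^{1,s}(\Sigma)$ is real and $\vartheta$ is a real $L^s$ form that is closed in the sense of distributions.

\begin{lemma}\label{linear}
The map $\alpha\mapsto\alpha^{0,1}$ is an isomorphism from $\mathcal A^s$ onto the space of $(0,1)$-forms of class $L^s$. Its inverses for different $s$ are compatible. The real linear operator $T:\alpha^{0,1}\mapsto\overline{\alpha^{1,0}}$ satisfies $\limsup_{s\to2}\|T\|_{L^s\to L^s}\le1$.
\end{lemma}

\begin{proof}
By the standard $L^s$ theory of the Dirichlet problem on a smooth compact surface with boundary, $\Delta:W_0^{1,s}\to W^{-1,s}$ is an isomorphism. So for each real form $\eta\in L^s$ there is a unique $U\in W^{1,s}_0$ with $d{*}(\eta-dU)=0$. The operator $\Pi\eta=dU$ is bounded on each $L^s$, and on $L^2$ it is an orthogonal projection.

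Since $2\alpha^{0,1}=\alpha-i{*}\alpha$ and $2\alpha^{1,0}=\alpha+i{*}\alpha$, we have
\[2\re\alpha^{0,1}=dU+{*}\vartheta,\qquad 2\re\alpha^{1,0}=dU-{*}\vartheta.\]
The map $\beta\mapsto\eta=2\re\beta$ identifies $(0,1)$-forms with real forms, and multiplies pointwise norms by a constant. Hence $\alpha^{0,1}=\beta$ has a unique solution in $\mathcal A^s$, given by $dU=\Pi\eta$ and ${*}\vartheta=\eta-\Pi\eta$. Under the same identification $T$ becomes $2\Pi-\mathrm{Id}$, which is an isometry of $L^2$. The last claim follows from the Riesz--Thorin theorem, applied to the complexification of $2\Pi-\mathrm{Id}$.
\end{proof}

\begin{proposition}\label{key}
Fix a straightened family and an integer $d\ge0$. There are a nonempty compact convex subset $K$ of a Banach space and continuous maps
\[\mathcal F:E_d\times K\to K,\qquad b:E_d\times K\to V\]
with the following property. If $x=(D,B)\in E_d$ and $\psi\in K$ satisfy
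\begin{equation}\label{fix}
\mathcal F(x,\psi)=\psi,\qquad\chi(D)+[b(x,\psi)]=0,
\end{equation}
then the family has a solution, continuous on $\Sb$, with divisor $D^\circ$.

If $|\lambda|=1$ and $P(z,\lambda\xi)=P(z,\xi)$, then $\mathcal F$ and $b$ are unchanged when $B$ is replaced by $\lambda B$.
\end{proposition}

\begin{proof}
\emph{Step 1: the equation.} Put $H(z,v)=v+P(z,e^v)$, so that $e^{H(z,v)}=\Psi_z(e^v)$. Since $\Psi_z$ is an orientation preserving diffeomorphism, $|H_v|>|H_{\bar v}|$. Define a function $\mu(z,\xi)$, and a $(0,1)$-form $\nu(z,\xi)$ in the variable $z$, by
\[\mu(z,e^v)=-H_{\bar v}/H_v,\qquad\nu(z,e^v)=-\db_zH/H_v.\]
Both are smooth with compact support in $\Sb\times\C^*$, and we extend them by zero to $\xi=0$. We have $\kappa=\sup|\mu|<1$.

The function $P(z,e^v)$ has bounded derivatives. So for $v\in W^{1,1}_{\rm loc}$ the chain rule gives
\begin{equation}\label{chain}
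\db\big(H(z,v(z))\big)=H_v\cdot\big(\db v-\mu(z,e^v)\,\overline{\partial v}-\nu(z,e^v)\big).
\end{equation}
By Lemma \ref{linear} we can fix $1<q<2<r$ such that $\kappa\|T\|<1$ on both $L^q$ and $L^r$.

\smallskip
\emph{Step 2: the maps.} Let $x=(D,B)\in E_d$ and $\psi\in L^q(\Sigma;\C)$. Define, almost everywhere,
\[u=Be^\psi,\qquad\mu_u(z)=\mu(z,u(z)),\qquad\nu_u(z)=\nu(z,u(z)).\]
The equation
\begin{equation}\label{beta}
\beta=\mu_u\,(T\beta+\overline{\omega_D})+\nu_u
\end{equation}
has a unique solution $\beta\in L^q$, given by a Neumann series. By Lemma \ref{Lq}, $\|\beta\|_q$ is bounded independently of $x$ and $\psi$.

Let $\alpha=dU+i\vartheta\in\mathcal A^q$ satisfy $\alpha^{0,1}=\beta$. Let $W$ be the primitive of $\vartheta$ on $\Sigma_0$ with mean zero. Set
\[\mathcal F(x,\psi)=U+iW,\qquad b(x,\psi)=\text{the de Rham class of }\vartheta/2\pi.\]
Both are bounded real linear functions of $\beta$, with values in $W^{1,q}(\Sigma_0)$ and $V$ respectively. For $\mathcal F$ this follows from the Poincar\'e inequality. For $b$ it holds because the class is determined by pairing $\vartheta$ with finitely many smooth closed forms of compact support.

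By Rellich's theorem, the closed convex hull $K$ of the range of $\mathcal F$ is compact in $L^q$. If $P$ is invariant under $\xi\mapsto\lambda\xi$, then so are $\mu$ and $\nu$, which gives the last assertion of the proposition.

\smallskip
\emph{Step 3: continuity.} Let $(x_n,\psi_n)\to(x,\psi)$. Every subsequence has a further subsequence along which $u_n\to u$ almost everywhere. We have
\[
(\mathrm{Id}-\mu_{u_n}T)(\beta_n-\beta)=(\mu_{u_n}-\mu_u)(T\beta+\overline{\omega_D})+\mu_{u_n}(\overline{\omega_{D_n}}-\overline{\omega_D})+\nu_{u_n}-\nu_u .
\]
Along such a subsequence the right side tends to $0$ in $L^q$, by dominated convergence and Lemma \ref{Lq}. The operators on the left have uniformly bounded inverses. Hence $\beta_n\to\beta$, and $\mathcal F$ and $b$ are continuous.

\smallskip
\emph{Step 4: holomorphy.} Assume \eqref{fix}. Then $\psi=U+iW$, so $\psi$ continues to a multivalued primitive of $\alpha$ on $\Sb$, with real part $U$. Continuation along a loop $c$ multiplies $e^\psi$ by $e^{2\pi ib(c)}$. The second equation in \eqref{fix} therefore says that the continuation of $u=Be^\psi$ is single valued. So near every point of $\Sb$, including points of the cuts, we have $u=Be^\psi$ for suitable local branches of $B$ and $\psi$.

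Define $f(z)=\Psi_z(u(z))$. Locally,
\[f=Be^h,\qquad h=\psi+P(z,u).\]
Away from $D^\circ$, the function $v=\log B+\psi$ satisfies $\db v=\beta$ and $\overline{\partial v}=T\beta+\overline{\omega_D}$. By \eqref{chain}, \eqref{beta} and Weyl's lemma, $H(z,v)=\log B+h$ is holomorphic there.

The function $h$ is locally in $L^2$ on all of $\Sigma$, since $W^{1,q}\subset L^2$ and $P$ is bounded. Its isolated singularities at $D^\circ$ are therefore removable. Thus $f$, after a change on a null set, is holomorphic on $\Sigma$ with divisor $D^\circ$.

\smallskip
\emph{Step 5: the boundary condition.} Near $D^\circ$, the function $\psi=h-P(z,u)$ is bounded. So $u$ tends to $0$ at these points, and $\mu_u$ vanishes near them. Consequently $\mu_u\overline{\omega_D}+\nu_u$ is bounded on $\Sigma$.

Equation \eqref{beta}, with the same coefficients, now has a solution in $L^r$. By uniqueness in $L^q$, this solution is $\beta$. Hence $\alpha\in\mathcal A^r$. Since $r>2$, the local branches of $\psi$ are continuous up to $\bS$, and $\re\psi=U=0$ there. So $u$ and $f$ are continuous on $\Sb$, and $|u|=1$ on $\bS$. This gives $f(z)\in\Psi_z(\partial\D)=\gamma_z$.
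\end{proof}

\section{The upper bounds}

By Lemmas \ref{smooth}, \ref{limit} and \ref{reg} and Proposition \ref{key}, it suffices to solve \eqref{fix} for a straightened family, with the required value of $d$.

Let $X_n\to Y_n$ be the pullback of the circle bundle $E_{n+m-1}$ under $y\mapsto D(y)$. It is compact. We regard $A_n$ and $e$ as maps on $X_n$, and $\mathcal F$ and $b$ as maps on $X_n\times K$. Put $\tilde b(x,\psi)=e(x)+b(x,\psi)$. By \eqref{chi}, we must find $(x,\psi)\in X_n\times K$ with
\begin{equation}\label{fix2}
\mathcal F(x,\psi)=\psi,\qquad A_n(x)+[\tilde b(x,\psi)]=0 .
\end{equation}
This yields a solution with at most $n+m-1$ zeros.

\begin{proof}[Proof of Theorem \ref{A}(a)]
Take $n=\max(2g-1,0)$, so that $n+m-1=N$. Both $X_n\to Y_n$ and $A_n:Y_n\to\T$ are fibre bundles, and $V$ is contractible. So the covering map $V\to\T$ lifts to a continuous map $x:V\to X_n$, with $A_n(x(t))=[t]$.

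Choose a closed ball $Q\subset V$, centred at $0$, that contains the compact set $\tilde b(X_n\times K)$. The continuous map
\[(t,\psi)\longmapsto\big(-\tilde b(x(t),\psi),\ \mathcal F(x(t),\psi)\big)\]
sends the compact convex set $Q\times K$ into itself. By Schauder's theorem it has a fixed point $(t,\psi)$. Then $(x(t),\psi)$ solves \eqref{fix2}.
\end{proof}

For Theorem \ref{B} we need a version of Schauder's theorem with parameters.

\begin{lemma}\label{cup}
Let $X$ be a compact metric space and $A:X\to\T$ a continuous map. Suppose $A^*$ is nonzero on $H^p(\T;\F)$ for some field $\F$. Let $K$ be a nonempty compact convex subset of a Banach space, and let $\mathcal F:X\times K\to K$ and $\tilde b:X\times K\to V$ be continuous. Then some $(x,\psi)$ satisfies $\mathcal F(x,\psi)=\psi$ and $A(x)+[\tilde b(x,\psi)]=0$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. Take a Schauder projection $\pi_\varepsilon:K\to K_\varepsilon$. Here $K_\varepsilon$ is the convex hull of a finite subset of $K$, and $\pi_\varepsilon$ is continuous and moves points by less than $\varepsilon$. Identify $K_\varepsilon$ with a convex subset of the interior of a closed ball $Q\subset\R^M$ centred at $0$, with $M\ge1$. Let $\varrho:Q\to K_\varepsilon$ be a retraction. On $X\times Q$ define
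\[\Phi(x,y)=y-\pi_\varepsilon\mathcal F(x,\varrho y)\in\R^M,\qquad\Theta(x,y)=A(x)+[\tilde b(x,\varrho y)]\in\T.\]

Suppose $\Phi$ and $\Theta$ have no common zero. Then the open sets $O_1=\{\Phi\ne0\}$ and $O_2=\{\Theta\ne0\}$ cover $X\times Q$. Use cohomology with coefficients in $\F$. Pulling back generators of $H^M(\R^M,\R^M\setminus0)$ and $H^p(\T,\T\setminus0)$ gives classes
\[c_1\in H^M(X\times Q,O_1),\qquad c_2\in H^p(X\times Q,O_2).\]
Their cup product lies in $H^{M+p}(X\times Q,O_1\cup O_2)=0$.

On the other hand, $X\times\partial Q\subset O_1$. As a map of pairs $(X\times Q,X\times\partial Q)\to(\R^M,\R^M\setminus0)$, $\Phi$ is linearly homotopic to $(x,y)\mapsto y$. Also $\Theta$ is homotopic to $(x,y)\mapsto A(x)$. Hence the image of $c_1\smile c_2$ in $H^{M+p}(X\times Q,X\times\partial Q)$ is, up to sign, the cross product of $A^*o$ with a generator of $H^M(Q,\partial Q)$, where $o$ generates $H^p(\T)$. This is nonzero by the K\"unneth formula, a contradiction.

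At a common zero we have $y\in K_\varepsilon$, $\|\mathcal F(x,y)-y\|<\varepsilon$ and $A(x)+[\tilde b(x,y)]=0$. Let $\varepsilon\to0$ and use the compactness of $X\times K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(a)]
For $g=0$ this is contained in Theorem \ref{A}(a), so let $g\ge1$. The rotations preserving all the curves form a nontrivial closed subgroup of the circle. We may therefore assume that $\lambda$ has prime order $l$. By Lemma \ref{smooth} we may take $P(z,\lambda\xi)=P(z,\xi)$.

Take $n=g$. By Proposition \ref{key}, the maps $A_g$, $\mathcal F$ and $\tilde b$ descend from $X_g$ to the quotient $X=X_g/\langle\lambda\rangle$. This quotient is a principal circle bundle over $Y_g$ whose Euler class is $l$ times that of $X_g$. So its Euler class vanishes modulo $l$. By the Gysin sequence, $H^p(Y_g;\F_l)\to H^p(X;\F_l)$ is injective.

Since $A_g:Y_g\to\T$ has degree $\pm1$, the induced map $H^p(\T;\F_l)\to H^p(X;\F_l)$ is nonzero. Lemma \ref{cup} gives a solution of \eqref{fix2} in $X\times K$. Any lift of it to $X_g\times K$ also solves \eqref{fix2}. The resulting function has at most $g+m-1$ zeros.
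\end{proof}

\section{The lower bounds}

All families in this section are real analytic, so all solutions are smooth on $\Sb$ by Lemma \ref{reg}.

\begin{proof}[Proof of Theorem \ref{A}(b)]
A proper holomorphic map $\Sigma\to\D$ covers the unit circle with positive degree on each $\Gamma_j$, so its degree is at least $m$. Hence every solution for the family \eqref{ahl} has $Z(f)\ge m-1$. This settles the case $g=0$.

Let $g\ge1$. Choose a holomorphic $1$-form $\omega$ without zeros on a neighbourhood of $\Sb$. It exists because holomorphic line bundles on open Riemann surfaces are trivial. Choose $r_0<1$ and conformal coordinates $\zeta$ identifying disjoint collars of the $\Gamma_j$ with $\{r_0\le|\zeta|\le1\}$, so that $\Gamma_j$ is $\{\zeta=e^{i\theta}\}$. On the collars write
\[\omega=a\,\frac{d\zeta}{i\zeta}.\]
Then $a$ is holomorphic without zeros, and $\omega=a\,d\theta$ along $\bS$.

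Let $\wind$ denote the total winding number along $\bS$. The tangent field $\partial/\partial\theta$ is $a$ times the nonvanishing vector field dual to $\omega$. By the Poincar\'e--Hopf theorem,
\begin{equation}\label{PH}
\wind a=2-2g-m.
\end{equation}

For $\varepsilon>0$ consider the admissible family of circles
\[\gamma_z=\{w:\ |a(z)w-1|^2=1+\varepsilon\}.\]
Let $f$ be any solution, and put $h=af$ on the collars. On $\bS$ we have $|h|^2=\varepsilon+2\re h$. By Stokes' theorem, $\int_{\bS}h\,d\theta=\int_{\bS}f\omega=0$. Therefore
\[\int_{\bS}|h|^2\,d\theta=2\pi m\varepsilon.\]

In what follows, constants are independent of $f$ and $\varepsilon$. The function $|f|^2$ is subharmonic on $\Sigma$, and the Poisson kernel is bounded for poles in a compact subset of $\Sigma$. So $|h|^2\le C\varepsilon$ on the inner circles $|\zeta|=r_0$.

Expand $h=\sum_{n\in\Z}c_n\zeta^n$ on the collar of $\Gamma_j$. Cauchy's estimates give $|c_{-n}|^2\le C\varepsilon r_0^{2n}$ for $n\ge1$. Since $|h-1|^2=1+\varepsilon$ on $\Gamma_j$, the winding number of $h-1$ along $\Gamma_j$ equals
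\[
\frac1{2\pi i(1+\varepsilon)}\int_{\Gamma_j}\overline{(h-1)}\,dh
=\frac1{1+\varepsilon}\sum_{n\in\Z}n|c_n|^2
\ge-C\varepsilon\sum_{n\ge1}nr_0^{2n}.
\]
Fix $\varepsilon$ so small that the right side exceeds $-1$. The winding number is an integer, so it is nonnegative.

The points $0$ and $1$ both lie inside the circle on which $h|_{\bS}$ takes its values. Hence $\wind h=\wind(h-1)\ge0$. By the argument principle and \eqref{PH},
\[Z(f)=\wind h-\wind a\ge2g+m-2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(b)]
For $g=0$, the family \eqref{ahl} works on every surface, as shown above.

Let $g\ge1$. Coppens \cite{Co} proved that there is a separating real curve of genus $p$, with $m$ real components, whose separating morphisms to $\mathbb P^1$ all have degree at least $(p+m+1)/2=g+m$. Here a real morphism is separating if only real points have real images. Let $\Sigma$ be one half of this curve; it has type $(g,m)$. A proper holomorphic map from $\Sigma$ to a half-plane extends by reflection to a separating morphism of the same degree. So every solution for the family \eqref{ahl} has $Z(f)\ge g+m-1$.

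Finally, let $\Sigma$ be any surface with $g\ge1$ and $m\le2$. The set
\[\mathcal N=\{\chi(D):\ D\ge0\text{ a divisor on }\Sigma,\ 2\deg D<p\}\]
is a finite union of smooth images of manifolds of dimension less than $p$. So $\mathcal N\ne\T$, and we can choose $t\in V$ with $-[t]\notin\mathcal N$.

By the Behnke--Stein theorem, the periods of a holomorphic $1$-form on an open Riemann surface can be prescribed arbitrarily. Prescribing the periods $2\pi i\,t$ gives a real function $h$, harmonic near $\Sb$, such that ${*}dh/2\pi$ represents $t$.

Let $f$ be a solution for the circles $|w|=e^{h(z)}$, with divisor $D$. Then $\log|f|=h-G_D$, so $df/f=dh+i{*}dh+\omega_D$. Taking periods gives $\chi(D)=-[t]$. Hence $Z(f)\ge\lceil p/2\rceil$, which equals $g+m-1$ for $m=1$ and $m=2$.
\end{proof}

\end{document}
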